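\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ecc}{\mathsf{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[An elementary proof of the asymptotic density of collisions]
{An elementary proof of the asymptotic density of collision orbits in the
Restricted Planar Circular 3 Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guardia, Kaloshin and Zhang proved that the collision orbits of the Restricted
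Planar Circular 3 Body Problem with mass ratio $\mu$ are $O(\mu^{1/20})$ dense
in an open set independent of $\mu$. We give a short proof which needs neither
KAM theory nor regularization. It applies to the same sets and gives
$O(\mu^{1/5})$ density.
\end{abstract}

\maketitle

\section{Introduction}

The classical description of the long time behavior of three gravitating
bodies, due to Chazy \cite{Cha}, concerns the solutions which exist forever.
The remaining ones end in a collision, and one would like to know how much of
the phase space they take up.

\subsection{How common are collisions?}

In the sense of measure they are negligible, by the work of Saari \cite{Sa}.
In the sense of topology much less is known. The following question was posed by
Alekseev \cite{A} and has its origin in the work of Siegel.
\medskip

{\bf Question.} {\it Can the initial conditions of collision orbits be dense in
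some open region of the phase space?}
\medskip

As far as we know it is still open (see the discussion in \cite{GLS}).
Guardia, Kaloshin and Zhang \cite{GKZ} obtained an asymptotic answer for the
restricted problem, in the limit of small mass ratio. The purpose of this paper
is to prove their theorem by elementary means.

Individual orbits which collide, or almost collide, have been built in several
ways. Poincar\'e's second species solutions were constructed by Marco and
Niederman \cite{MN} and by Bolotin and MacKay \cite{BM}. Invariant tori
punctured by collisions were found by Chenciner and Llibre \cite{CL} and by
F\'ejoz \cite{F}. For recent results on ejection--collision orbits, see
\cite{SORS,GLS}.

\subsection{The Restricted Planar Circular 3 Body Problem}

A massless Asteroid is attracted by the Sun, of mass $1-\mu$, and by Jupiter, of
mass $\mu$, which revolve on circles about their center of mass. We identify the
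plane with $\C$ and use the rotating frame in which the Sun sits at $-\mu$ and
Jupiter at $1-\mu$. The position $x\in\C$ and the momentum $y\in\C$ of the
Asteroid evolve under the flow $\phi^t_\mu$ of
\begin{equation}\label{eq:H}
H_\mu(x,y)=\frac{|y|^2}{2}-\Im(\bar x y)-\frac{\mu}{|x-1+\mu|}
-\frac{1-\mu}{|x+\mu|}.
\end{equation}
In particular $\dot x=y-ix$. An orbit {\it collides with Jupiter} at time
$\tau>0$ if it is defined on $[0,\tau)$ and $x(t)\to1-\mu$ as $t\to\tau$.

For $\mu=0$ this is the Kepler problem, seen from a rotating frame. Let $\cV$ be
the open set of initial conditions whose Kepler orbit is a nondegenerate ellipse
crossing the unit circle transversally. In Delaunay coordinates (see Appendix
\ref{app:Delaunay}),
\begin{equation}\label{eq:V}
\cV=\left\{(\ell,g,L,G):\ 0<|G|<L,\quad L^2(1-\ecc)<1<L^2(1+\ecc)\right\},
\end{equation}
where $\ecc=\sqrt{1-G^2/L^2}$ is the eccentricity.

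\begin{thm}[First main result]\label{main}
For every compact set $\cK\subset\cV$ there are $\mu_0>0$ and $C_0>0$ with the
following property. If $0<\mu<\mu_0$, then within distance $C_0\mu^{1/5}$ of any
point of $\cK$ there is an initial condition whose orbit under $H_\mu$ collides
with Jupiter, at a time not larger than $C_0\mu^{-1/5}$.

In particular, the collision orbits are $O(\mu^{1/5})$ dense in every open set
$\cU$ whose closure is a compact subset of $\cV$.
\end{thm}

\begin{rmk}
The first main result of \cite{GKZ} is $O(\mu^{1/20})$ density in these sets
$\cU$, and it is remarked there that the exponent can be raised to any number
below $1/17$. Theorem \ref{main} contains both statements. We have not tried to
optimize the exponent $1/5$.
\end{rmk}

The second result of \cite{GKZ} is motivated by Herman's question \cite{Her} on
the size of the non-wandering set of the $N$ body problem. It uses the following
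notion.

\begin{defn}
A point is $\delta$-non-wandering if the ball $B$ of radius $\delta$ around it
satisfies $\phi_\mu^T(B)\cap B\neq\emptyset$ for some $T>1$.
\end{defn}

Our construction gives this result too, with $1/5$ in place of $1/20$.

\begin{thm}[Second main result]\label{main1}
The constants in Theorem \ref{main} can be chosen so that, for $0<\mu<\mu_0$,
every $X\in\cK$ is $C_0\mu^{1/5}$-non-wandering. Moreover, some orbit starts in
the ball of radius $C_0\mu^{1/5}$ around $X$, passes within $C_0\mu^{1/5}$ of
Jupiter, and is back in the ball at a later time $T>1$.
\end{thm}

\noindent{\bf Scheme of the proof of Theorem \ref{main}:} Let $X\in\cK$, and
let $q\sim\mu^{-1/5}$ be a power of $2$. Put $h=1/q$.
\begin{enumerate}
\item {\sf (A resonant Kepler orbit)} We move $X$ by $O(h)$ to make the Kepler
period equal to $2\pi p/q$ with $p$ odd. The orbit then meets the unit circle at
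the vertices of two regular $q$-gons. After a rotation by an angle $O(h)$, it
hits Jupiter at a time $O(h^{-1})$ and has no earlier encounter closer than a
multiple of $h$ (Proposition \ref{prop:kepler}).
\smallskip
\item {\sf (Far from Jupiter)} Before the last encounter, the perturbing force
is $O(\mu h^{-2})$. In time $O(h^{-1})$ it displaces the orbit by
$O(\mu h^{-4})$, which is a small fraction of $h$. Hence two slightly rotated
copies of the initial condition give true orbits which pass on opposite sides of
Jupiter (Proposition \ref{prop:outer}).
\smallskip
\item {\sf (Close to Jupiter)} Suppose that none of the intermediate copies
collides. Then the angular momentum about Jupiter at the closest approach is a
continuous function of the angle of rotation which changes sign and has no zero.
This is absurd (Section \ref{sec:inner}).
\end{enumerate}
\medskip

\noindent{\bf Origin of the ideas in the proof:}
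\begin{itemize}
\item From \cite{GKZ} we keep the general plan: bring an arc of initial
conditions to Jupiter, and conclude with the intermediate value theorem. The way
we deal with the two polygons is also a variant of the observation in \cite{GKZ}
that one of the two collision points of a torus can be reached without passing
near the other.
\item In \cite{GKZ} the arc is carried along an invariant torus of a truncated
Hamiltonian. This requires Herman's invariant curve theorem, the density of the
numbers of constant type and inhomogeneous Diophantine approximation. Steps (1)
and (2) replace all of this. The point is that the orbit has to be followed only
for a time $O(h^{-1})$, so a rational frequency and a first order estimate are
enough. Resonant Kepler arcs are the usual building blocks of second species
solutions, see \cite{BM}.
\item Step (3) replaces the analysis of the transition zone and the Levi-Civita
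regularization in \cite{GKZ}. The vanishing of the angular momentum at a minimum
of the distance was used as a criterion for collision by M-Seara, Oll\'e,
Rodr\'iguez and Soler \cite{SORS}, in Levi-Civita variables and for large Jacobi
constant. Here we combine it with the classical Lagrange--Jacobi convexity
argument, which allows us to stay in the original variables.
\end{itemize}
\medskip

\noindent{\bf Organization of this paper:} Sections \ref{sec:kepler},
\ref{sec:outer} and \ref{sec:inner} carry out the three steps. Theorem
\ref{main1} is deduced in Section \ref{sec:wandering}. Apart from basic facts on
differential equations, we use only the classical formulas for the Kepler
problem, which are stated in Appendix \ref{app:Delaunay}.

\section{Resonant collision orbits for $\mu=0$}\label{sec:kepler}

Fix a compact set $\cK\subset\cV$. For $j=1,2$, let $\cK_j$ be the set of all
points whose actions $(L,G)$ are at distance at most $j\sigma$ from the actions
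of some point of $\cK$. We take $\sigma>0$ so small that these are compact
subsets of $\cV$. They are invariant under $\phi_0^t$ and under the rotations
$(x,y)\mapsto e^{i\theta}(x,y)$, which commute with $\phi_0^t$. On $\cK_2$ the
Delaunay and the Cartesian distances are comparable.

From now on $c$ and $C$ denote small and large positive constants. They may
change from line to line and {\it depend only on $\cK$}, as do the constants in
$O(\cdot)$. Along the Kepler orbits in $\cK_2$ we have $|x|\geq c$ and
$|\dot x|,|\ddot x|\leq C$.

For $\mu=0$ Jupiter is at the point $1$. We call $t'\in\R$ a {\it crossing time}
of a Kepler orbit if $|x(t')|=1$. By \eqref{eq:V} and \eqref{eq:radius}, these
are the times at which $\ell=\pm\ell_0$ modulo $2\pi$, where
$\ell_0=\ell_0(L,G)\in(0,\pi)$ is a continuous function. Rotations do not change
the crossing times.

\begin{lem}\label{lem:crossing}
Let $x(t)$ be the position along a Kepler orbit in $\cK_1$. Distinct crossing
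times are at least $c$ apart, and $\left|\frac{d}{dt}|x|\right|\geq c$ at each
of them. Moreover, if $t\in\R$ and $t'$ is a crossing time nearest to $t$, then
\begin{equation}\label{eq:dist}
|x(t)-1|\geq c\,\big(|t-t'|+|x(t')-1|\big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:radius}, the two zeros $\pm\ell_0$ of $|x|-1$, as a function of
$\ell$, are distinct and simple. Since $\dot\ell=L^{-3}$, compactness gives the
first two claims and the bound $\big||x(t)|-1\big|\geq c|t-t'|$. Hence
$|t-t'|\leq C|x(t)-1|$, and then
$|x(t')-1|\leq|x(t)-1|+C|t-t'|\leq C|x(t)-1|$.
\end{proof}

\begin{prop}\label{prop:kepler}
Let $h=1/q$, where $q\geq C$ is a power of $2$, and let $X\in\cK$. There exist
$Y\in\cK_1$ with $|Y-X|\leq Ch$, times $h<t_*<T\leq C/h$ with $T>1$, and an angle
$\theta_0=\pm h$, such that the Kepler orbit of $Y$ is $T$-periodic and its
position satisfies $x(t_*)=1$ and
\begin{align}
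|e^{i\theta}x(t)-1|&\geq c\min\{h,\ |t-t_*|+|\theta|\}
&&\text{for }|\theta|\leq h,\ \ 0\leq t\leq t_*+h,\label{eq:avoid}\\
|e^{i\theta_0}x(t)-1|&\geq ch &&\text{for all }t\in\R.\label{eq:miss}
\end{align}
\end{prop}

\begin{proof}
We change the coordinates $L$, $\ell$ and $g$ of $X$, in this order, each by
$O(h)$. First we arrange that $L^3=p/q$ with $p$ odd, so that $p$ and $q$ are
coprime. Next we arrange that $[-h,h]$ contains no crossing time, which is
possible because the crossing times are $c$ apart.

By \eqref{eq:flow}, the orbit now has period $T=2\pi p\leq C/h$. During $(0,T)$
the angle $\ell$ takes the value $\ell_0$ exactly $q$ times, at intervals
$2\pi p/q$. From one such time to the next, $x$ is multiplied by
$e^{-2\pi ip/q}$, a primitive $q$-th root of unity. So the positions at these
times are the vertices of a regular $q$-gon inscribed in the unit circle, and
each vertex belongs to exactly one of the times. The value $-\ell_0$ gives a
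second $q$-gon in the same way.

Choose a vertex of the first polygon at angular distance at most $\pi h$ from
$1$, and a vertex of the second at angular distance at most $\pi h$ from that
vertex. Let $t_*\in(h,T)$ be the {\it earlier} of the two corresponding times.
Change $g$ by at most $2\pi h$ so that $x(t_*)=1$, and call $Y$ the resulting
initial condition. The vertices of the two polygons now have arguments
\begin{equation}\label{eq:vertices}
2\pi kh\quad\text{and}\quad\beta+2\pi kh,\qquad k\in\Z/q\Z,
\end{equation}
for some $|\beta|\leq\pi h$. The two with $k=0$ belong to times in $[t_*,T)$.
Therefore, at every crossing time $t'\in(0,t_*)$, the point $x(t')$ is at angular
distance at least $\pi h$ from $1$.

To prove \eqref{eq:avoid}, apply \eqref{eq:dist} to the orbit of $e^{i\theta}Y$.
There are three cases for the crossing time $t'$ nearest to $t$.
\begin{itemize}
\item If $0<t'<t_*$, then $|e^{i\theta}x(t')-1|\geq h$ by what we have just seen.
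\item If $t'=t_*$, then
$|t-t'|+|e^{i\theta}x(t')-1|\geq|t-t_*|+|\theta|/2$.
\item Otherwise $t'<-h$ or $t'\geq t_*+c\geq t_*+2h$, and so $|t-t'|\geq h$.
\end{itemize}

Finally, take $\theta_0=h$ if $\beta\geq0$ and $\theta_0=-h$ if $\beta<0$. Then
$|\theta_0|$ and $|\theta_0+\beta|$ both lie in $[h,(\pi+1)h]$. After rotation by
$\theta_0$, all the vertices \eqref{eq:vertices} are thus at angular distance at
least $h$ from $1$, and \eqref{eq:miss} follows from \eqref{eq:dist}.
\end{proof}

\section{The outer region: dynamics far from Jupiter}\label{sec:outer}

We first compare the two flows along a Kepler orbit which avoids Jupiter.

\begin{lem}\label{lem:compare}
Let $Z\in\cK_1$, $S>0$ and $0<d\leq1$. Assume that the Kepler orbit of $Z$
satisfies $|x(t)-1|\geq d$ on $[0,S]$, and that
\[
\eps:=\frac{\mu(1+S)^2}{d^2}\leq cd .
\]
Then $\phi^t_\mu(Z)$ is defined and $|\phi^t_\mu(Z)-\phi^t_0(Z)|\leq C\eps$ for
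all $t\in[0,S]$.
\end{lem}

\begin{proof}
Consider the compact set $\cD=\{(x,y)\in\cK_2:|x-1|\geq d/2\}$. Since
$\mu\leq cd^3$, on $\cD$ the attraction of Jupiter is $O(\mu/d^2)$, and the
attraction of the Sun differs from its value for $\mu=0$ by $O(\mu)$. The
Delaunay coordinates have bounded derivatives on $\cK_2$. So, by
\eqref{eq:flow}, the equations of $H_\mu$ in $\cD$ have the form
\[
\dot L=O(\mu/d^2),\quad \dot G=O(\mu/d^2),\quad
\dot g=-1+O(\mu/d^2),\quad \dot\ell=L^{-3}+O(\mu/d^2).
\]
Suppose that the orbit of $Z$ stays in $\cD$ up to a time $t\leq S$. The first
three equations show that $L$, $G$ and $g$ differ from their Kepler values by
$O(\mu t/d^2)$. The last one then shows that $\ell$ does so by
$O(\mu(t+t^2)/d^2)$. Hence $|\phi^t_\mu(Z)-\phi^t_0(Z)|\leq C\eps$. If the
constant $c$ in the hypothesis is small enough, this places $\phi^t_\mu(Z)$ in
the interior of $\cD$. Thus the orbit cannot reach the boundary of $\cD$ during
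$[0,S]$.
\end{proof}

We now relate $h$ to $\mu$. Let $\eta\in(0,1)$ be a small number, to be fixed in
terms of $\cK$ only. The constants $c$ and $C$ will not depend on $\eta$. Let
$h$ be the smallest power of $1/2$ such that $\mu\leq\eta h^5$, and take $\mu$
so small that $h\leq\eta$. Thus
\begin{equation}\label{eq:h}
(\mu/\eta)^{1/5}\leq h<2(\mu/\eta)^{1/5}.
\end{equation}
If $d=ch$ and $S\leq C/h$, then $\eps=O(\mu h^{-4})=O(\eta h)$. So, for $\eta$
small, Lemma \ref{lem:compare} applies with such $d$ and $S$ and gives
\begin{equation}\label{eq:error}
|\phi^t_\mu(Z)-\phi^t_0(Z)|\leq C\eta h,\qquad 0\leq t\leq S.
\end{equation}

Given $X\in\cK$, take $Y$, $t_*$ and $x(t)$ from Proposition \ref{prop:kepler}.
Put $Y_\theta=e^{i\theta}Y$ and $w=\dot x(t_*)$. As $x(t_*)=1$, the radial
velocity at time $t_*$ is $\Re w$. By Lemma \ref{lem:crossing} there is
$\kappa\in(0,1]$, depending only on $\cK$, such that
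\[
|w|\geq|\Re w|\geq2\kappa .
\]
Along any orbit of $H_\mu$, we write $u$ for the position of the Asteroid
relative to Jupiter, and we set
\[
F=\bar u\,\dot u .
\]
Then $\Re F=\frac12\frac{d}{dt}|u|^2$, and $\Im F$ is the angular momentum about
Jupiter in the rotating frame.

\begin{prop}\label{prop:outer}
For $\eta$ small enough, the orbits $\phi^t_\mu(Y_\theta)$ have the following
properties.
\begin{enumerate}
\item If $|\theta|\leq\kappa h$, the orbit is defined on $[0,t_*-h]$ and has
energy $H_\mu\geq-\frac32+\kappa^2$. At time $t_*-h$ it satisfies
$|u|,|F|\leq Ch$ and $\Re F<0$.
\item If $\theta=\pm\kappa h$, the orbit is defined on $[0,t_*+h]$. It satisfies
$\Re F>0$ at time $t_*+h$, and $\Im F$ has the sign of $-\theta\Re w$ throughout
$[t_*-h,t_*+h]$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:avoid}, the Kepler orbit of $Y_\theta$ stays at distance at least
$ch$ from $1$ during $[0,t_*-h]$ in the first case, and during $[0,t_*+h]$ in
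the second. So the true orbit exists on these intervals and satisfies
\eqref{eq:error}. For $|s|,|\theta|\leq h$, Taylor's formula gives
\[
e^{i\theta}x(t_*+s)=1+sw+i\theta+O(h^2),\qquad
e^{i\theta}\dot x(t_*+s)=w+O(h).
\]
Recall that $h^2\leq\eta h$ and $\mu\leq\eta h$. At time $t_*+s$, with $s=-h$ in
the first case and $|s|\leq h$ in the second, we obtain
$u=sw+i\theta+O(\eta h)$ and $\dot u=w+O(h)$. Hence $|u|,|F|\leq Ch$ and
\[
\Re F=s|w|^2+\theta\Im w+O(\eta h),\qquad \Im F=-\theta\Re w+O(\eta h).
\]
Since $|\theta\Im w|\leq\kappa h|w|\leq h|w|^2/2$, for $s=\pm h$ we have
$\pm\Re F\geq(2\kappa^2-C\eta)h$. For $|\theta|=\kappa h$ we have
$|\theta\Re w|\geq2\kappa^2h$. All the claims about signs follow if
$C\eta<2\kappa^2$.

Finally, $H_0=\frac12|\dot x|^2-\frac12|x|^2-|x|^{-1}$ is invariant under
rotations. Evaluating it at time $t_*$ gives
$H_0(Y_\theta)=\frac12|w|^2-\frac32\geq2\kappa^2-\frac32$. The initial position
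is at distance at least $ch$ from $1$, so
$H_\mu(Y_\theta)-H_0(Y_\theta)=O(\mu/h)=O(\eta)$. This gives the bound on the
energy.
\end{proof}

From now on $\eta$ is fixed, so that $h$ is comparable to $\mu^{1/5}$ by
\eqref{eq:h}.

\section{The inner region: the closest approach to Jupiter}\label{sec:inner}

We need only one fact about the motion near Jupiter: at the energies we
consider, $|u|^2$ is a strictly convex function of time, however small $|u|$ is.

\begin{lem}\label{lem:convex}
For every $a>0$ there is $\rho>0$ such that, for $0<\mu\leq\rho$, every orbit
with energy $H_\mu\geq-\frac32+2a$ satisfies
\[
\frac{d}{dt}\Re F\geq a\quad\text{and}\quad F\neq0
\qquad\text{whenever }0<|u|\leq\rho .
\]
\end{lem}

\begin{proof}
Let $W=\frac12|x|^2+(1-\mu)/|x+\mu|$, and let $\langle\cdot,\cdot\rangle$ be the
Euclidean product of $\C=\R^2$. By \eqref{eq:H}, the energy and the equation of
motion are
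\begin{equation}\label{eq:local}
H_\mu=\frac{|\dot u|^2}{2}-\frac{\mu}{|u|}-W,\qquad
\ddot u=-2i\dot u+\nabla W-\frac{\mu u}{|u|^3}.
\end{equation}
If $|u|$ and $\mu$ are at most $\rho\leq1/4$, then $W=\frac32+O(\rho)$ and
$\nabla W=O(1)$. We compute
$\frac{d}{dt}\Re F=|\dot u|^2+\langle u,\ddot u\rangle$ and use the energy to
eliminate the singular term $\mu/|u|$:
\begin{align*}
\frac{d}{dt}\Re F
&=H_\mu+W+\Big(\frac{|\dot u|^2}{2}-2\langle u,i\dot u\rangle\Big)
+\langle u,\nabla W\rangle\\
&\geq H_\mu+W-2|u|^2-|u|\,|\nabla W|\ \geq\ 2a-C\rho .
\end{align*}
Also $\frac12|\dot u|^2\geq H_\mu+W\geq2a-C\rho$. For $C\rho\leq a$ both claims
follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\rho$ from Lemma \ref{lem:convex} with $a=\kappa^2/2$, and put
$t_0=t_*-h$. By Proposition \ref{prop:outer}, for $\mu$ small and
$|\theta|\leq\kappa h$, the orbit of $Y_\theta$ has $|u|<\rho$ and $\Re F<0$ at
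time $t_0$, and its energy is at least $-\frac32+2a$.

Let $[t_0,\tau(\theta))$ be the largest interval on which this orbit is defined
and satisfies $\Re F<0$. On this interval $|u|$ decreases, so Lemma
\ref{lem:convex} applies and gives $\tau(\theta)\leq t_0+Ch/a\leq C/h$. Moreover,
$|u|$ has a limit as $t\to\tau(\theta)$. If the limit is zero for some $\theta$,
then the orbit of $Y_\theta$ collides with Jupiter at time $\tau(\theta)$. Since
$|Y_\theta-X|\leq Ch$, the theorem then follows from \eqref{eq:h}.

Suppose instead that the limit is positive for all $|\theta|\leq\kappa h$. By
conservation of the energy \eqref{eq:local}, each orbit remains in a compact
subset of the phase space as $t\to\tau(\theta)$. So it extends beyond
$\tau(\theta)$, and $\Re F=0$ at time $\tau(\theta)$ by maximality. By Lemma
\ref{lem:convex} this zero is simple. Hence, for small $\delta>0$, we have
$\Re F<0$ on $[t_0,\tau(\theta)-\delta]$ and $\Re F>0$ at $\tau(\theta)+\delta$.
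These inequalities persist for nearby orbits, and so $\tau$ is continuous.
Therefore
\[
M(\theta)=\Im F\big(\phi_\mu^{\tau(\theta)}(Y_\theta)\big)
\]
is a continuous function on $[-\kappa h,\kappa h]$. It has no zero, because
$\Re F=0$ and $F\neq0$ at time $\tau(\theta)$.

On the other hand, Item (2) of Proposition \ref{prop:outer} shows that
$\tau(\pm\kappa h)<t_*+h$, and thus that $M(\kappa h)$ and $M(-\kappa h)$ have
opposite signs. This contradicts the intermediate value theorem.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec:wandering}

Take $h$ as in \eqref{eq:h}, and $Y$, $t_*$, $T$, $\theta_0$ as in Proposition
\ref{prop:kepler}. The point $Z=e^{i\theta_0}Y$ is $O(h)$-close to $X$. Its
Kepler orbit has position $e^{i\theta_0}=1+O(h)$ at time $t_*$ and returns to
$Z$ at time $T$. By \eqref{eq:miss}, the estimate \eqref{eq:error} holds on the
whole interval $[0,T]$. So the orbit of $Z$ under $H_\mu$ is $O(h)$-close to
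Jupiter at time $t_*$, and $O(h)$-close to $X$ at time $T>\max\{1,t_*\}$. Since
$h=O(\mu^{1/5})$, this proves the theorem. \qed

\appendix

\section{The Delaunay coordinates}\label{app:Delaunay}

We collect the classical facts on the Kepler problem that we have used (see, for
instance, \cite{AKN}). Let $\T=\R/2\pi\Z$. For $(\ell,g)\in\T^2$ and $0<|G|<L$,
put $\ecc=\sqrt{1-G^2/L^2}$, define the eccentric anomaly $E$ by Kepler's
equation $E-\ecc\sin E=\ell$, and set
\[
x=e^{ig}\big(L^2(\cos E-\ecc)+iLG\sin E\big),\qquad y=L^{-3}\,\partial_\ell x .
\]
The map $(\ell,g,L,G)\mapsto(x,y)$ is an analytic diffeomorphism onto the set of
initial conditions whose Kepler orbit is an ellipse with eccentricity in $(0,1)$.
The rotation of $(x,y)$ by an angle $\theta$ corresponds to $g\mapsto g+\theta$,
and
\begin{equation}\label{eq:radius}
|x|=L^2(1-\ecc\cos E).
\end{equation}
In these coordinates $H_0=-\frac{1}{2L^2}-G$, and its flow is
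\begin{equation}\label{eq:flow}
\phi_0^t(\ell,g,L,G)=\big(\ell+tL^{-3},\ g-t,\ L,\ G\big).
\end{equation}

\end{document}
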